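\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lcx}{\le_{\mathrm{cx}}}
\newcommand{\Leb}{\mathrm{Leb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{Competitive Equilibria with Rank-Dependent Utilities\\ and Finitely Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of Arrow--Debreu equilibria among finitely many rank-dependent utility agents with concave utility functions and smooth probability weighting functions of arbitrary shape. These preferences are not convex, and equilibrium allocations need not be comonotonic. We reduce existence to the question of whether the aggregate endowment is a sum of random variables with prescribed distributions, and we treat that question with an integrated form of the Shapley--Folkman lemma. An equilibrium exists whenever the aggregate endowment has a density bounded by $1/L$, where $L$ is the largest of the agents' propensities to gamble, rather than their sum. The constant is optimal for any number of agents. As a consequence, exact equilibria exist in all sufficiently large economies with independent endowments or a common shock, under uniform bounds on the agents' characteristics, and in all sufficiently large replicas of a finite-state economy with a randomization device.
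\end{abstract}

\section{Introduction}

The existence theorem of \cite{AD54} requires convex preferences. Without convexity, the classical theory offers exact equilibria for a continuum of agents (\cite{A66}), and only approximate equilibria for finitely many (\cite{S69}). This gap matters for choice under risk. In the rank-dependent utility (RDU) model of \cite{Q82}, the probability weighting functions found in experiments are inverse S-shaped (\cite{TK92}, \cite{P98}). Agents with such weighting buy both insurance and lotteries, and their preferences are not convex. Does a market with finitely many of them clear?

The general results available so far describe markets in which agents do not bet against each other. With convex weighting functions, preferences are convex and efficient allocations are comonotonic; see \cite{CD08}. For non-convex weighting, \cite{XZ16} obtained equilibria when all agents share one weighting function, and \cite{JXZ19} allowed the weighting functions to differ. Both papers construct comonotonic equilibria, under conditions that make the resulting state-price density decrease with the aggregate endowment. \cite{BLW21} built comonotonicity into the market itself. In a comonotonic equilibrium, the aggregate risk has to be large enough to serve the demand for lotteries of all agents together. The existence problem outside this regime has remained open, apart from special configurations.

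Several papers deal with that difficulty in related models. \cite{ACGN18} proved existence with uncertainty-loving agents and finitely many states when aggregate risk is sufficiently large, and \cite{LP25} analyzed examples of existence and non-existence. \cite{LLWW24} studied equilibria with risk-seeking expected utility agents by means of counter-monotonic allocations. They gave first results for RDU agents and called for further work. For equilibria with non-convex risk preferences and a continuum of agents, see \cite{DHR10} and \cite{HSWY26}.

We address the problem for bounded endowments and weighting functions that are smooth on $[0,1]$, with no restriction on their shape or heterogeneity. We first show that a convex problem in quantile functions always has an equilibrium, and that this equilibrium can be implemented exactly when the aggregate endowment is a sum of random variables with the demanded distributions (Theorem \ref{th:reduction}). We then prove that convex order is the only obstruction to such a representation when the density of the sum is bounded by a common lower bound for the densities of the summands (Theorem \ref{th:sum}). This gives our main result (Theorem \ref{th:main}): an equilibrium exists as soon as the aggregate endowment is dispersed enough to serve the demand for lotteries of \emph{any one} agent. The constant in this condition is optimal, and it does not grow with the number of agents. Large finite economies therefore have exact equilibria, even when all risks are idiosyncratic (Theorem \ref{th:large} and Corollary \ref{co:indep}). Our setting does not contain that of \cite{JXZ19}, who allow unbounded endowments and weighting functions with infinite slopes. For bounded endowments, however, an infinite slope at zero rules out equilibrium altogether (Proposition \ref{pr:slope}).

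Section \ref{sec:2} describes the economy, and Section \ref{sec:3} passes to quantile functions. Section \ref{sec:4} contains the result on sums, which can be read independently. Section \ref{sec:5} proves existence and examines the role of the assumptions. Large economies are treated in Section \ref{sec:6}, and Section \ref{sec:7} offers closing remarks. One technical proof is placed in the appendix.

\section{Problem formulation}\label{sec:2}

Fix an atomless probability space $(\Omega,\mathcal F,\p)$, and let $\cX$ be the set of bounded nonnegative random variables, interpreted as consumption plans. We write $Q_Y$ for the left quantile function of $Y$, and $\cQ$ for the set of bounded increasing functions from $(0,1)$ to $[0,\infty)$, identified when they agree almost everywhere. Monotonicity is meant in the weak sense. Integrals with no stated domain or measure are over $(0,1)$ with respect to Lebesgue measure $\Leb$.

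A pair $(Y,Z)$ is \emph{comonotonic} if it has the law of $(Q_Y(U),Q_Z(U))$ for a uniform $U$, and \emph{counter-monotonic} if $(Y,-Z)$ is comonotonic. We write $Y\lcx Z$ if $\E[g(Y)]\le\E[g(Z)]$ for all convex $g$, and we use the same symbol for laws. The following facts are standard; see \cite{R13}.
\begin{itemize}
\item[(F1)] For integrable $M\ge0$ and $Y\in\cX$, we have $\E[MY]\ge\int Q_M(1-t)Q_Y(t)\,\dd t$. Equality holds if and only if $(M,Y)$ is counter-monotonic.
\item[(F2)] For bounded $Y$ and $Z$, we have $Y\lcx Z$ if and only if $\int_0^tQ_Y\ge\int_0^tQ_Z$ for all $t\in[0,1]$, with equality at $t=1$.
\item[(F3)] For bounded $Y_1,\dots,Y_n$ and a uniform $U$, we have $\sum_iY_i\lcx\sum_iQ_{Y_i}(U)$.
\end{itemize}

There are $n$ agents, indexed by $[n]=\{1,\dots,n\}$. Agent $i$ has an endowment $e_i\in\cX$ with $\E[e_i]>0$. The aggregate endowment $X=\sum_ie_i$ has essential infimum $x_0$ and essential supremum $x_1$, and we assume $x_0>0$. Agent $i$ evaluates $Y\in\cX$ by
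\[
R_i(Y)=\int u_i(Y)\,\dd(w_i\circ\p)=\int u_i(Q_Y)\,\phi_i,\qquad\text{where }\phi_i(t)=w_i'(1-t).
\]
We also write $R_i(Q)=\int u_i(Q)\phi_i$ for $Q\in\cQ$. The next two assumptions are in force unless stated otherwise.

\begin{assumption}\label{as:pref}
Each $u_i$ is twice continuously differentiable on $(0,\infty)$, with $u_i'>0$, $u_i''<0$, $u_i'(0+)=\infty$ and $u_i'(\infty)=0$. We set $u_i(0)=u_i(0+)$, which may be $-\infty$. Each $w_i$ is twice continuously differentiable on $[0,1]$, with $w_i(0)=0$, $w_i(1)=1$ and $w_i'>0$.
\end{assumption}

\begin{assumption}\label{as:rand}
There is a uniform random variable independent of $X$.
\end{assumption}

Assumption \ref{as:rand} gives the agents something to bet on. By splitting that variable into two, we may fix independent uniform random variables $U$ and $V$ with $X=Q_X(U)$. We also fix constants $0<a\le b$ such that $a\le w_i'\le b$ for all $i$. The risk tolerance of agent $i$ and the maximal concavity of her weighting function are
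\[
T_i(x)=-\frac{u_i'(x)}{u_i''(x)}\qquad\text{and}\qquad
\kappa_i=\max_{p\in[0,1]}\Big(-\frac{w_i''(p)}{w_i'(p)}\Big)_+ .
\]
Thus $(\log\phi_i)'\le\kappa_i$, and $\kappa_i=0$ if and only if $w_i$ is convex. We call $\kappa_iT_i$ the agent's \emph{propensity to gamble}. Convex, concave and inverse S-shaped weighting functions may all be present in the same economy. An inverse S-shaped example is $w(p)=p+cp(1-p)(1-2p)$ with $0<c<2$.

An \emph{allocation} is a vector $(Y_1,\dots,Y_n)\in\cX^n$ with $\sum_iY_i=X$. A \emph{competitive equilibrium} consists of an allocation and an integrable state-price density $M>0$ such that each $Y_i$ maximizes $R_i$ over
\[
\{Y\in\cX:\E[MY]\le\E[Me_i]\}.
\]

\section{Problem reduction}\label{sec:3}

Although $R_i$ need not be concave on $\cX$, it is concave on $\cQ$. For a decreasing integrable function $m>0$ on $(0,1)$ and $c>0$, consider the problem
\begin{equation}\label{eq:Qproblem}
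\text{maximize } R_i(Q)\quad\text{over } Q\in\cQ\text{ with }\int mQ\le c .
\end{equation}
Positive constants are feasible when they are small, so a solution has finite value. It also satisfies $\int mQ=c$, since otherwise a constant could be added to it. The link with the agent's original problem is the usual quantile formulation (\cite{D88}, \cite{HZ11}).

\begin{lemma}\label{le:quantile}
Let $M>0$ be integrable, $m(t)=Q_M(1-t)$ and $c>0$. A plan $Y\in\cX$ maximizes $R_i$ subject to $\E[MY]\le c$ if and only if $Q_Y$ solves \eqref{eq:Qproblem} and $\E[MY]=\int mQ_Y$.
\end{lemma}

\begin{proof}
By (F1), the quantile function of an affordable plan is feasible in \eqref{eq:Qproblem}. Conversely, each $Q\in\cQ$ is the quantile function of a plan that is counter-monotonic with $M$, and this plan costs $\int mQ$. The two problems therefore have the same value. If $Y$ is optimal, then $Q_Y$ solves \eqref{eq:Qproblem}, and $c=\int mQ_Y\le\E[MY]\le c$. The other direction is immediate.
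\end{proof}

For $K>1$, let $\cM_K$ be the set of decreasing functions from $(0,1)$ to $[1,K]$. It is convex, and it is compact in $L^1$ by Helly's theorem. The next lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{le:demand}
For $m\in\cM_K$ and $c>0$, problem \eqref{eq:Qproblem} has a unique solution $Q$, and the following hold.
\begin{itemize}
\item[(i)] There is $\lambda>0$ such that $a\,u_i'(Q)\le\lambda m\le b\,u_i'(Q)$ almost everywhere. In particular, $Q$ takes values in a compact subset of $(0,\infty)$.
\item[(ii)] The map $(m,c)\mapsto Q$ is continuous from $\cM_K\times(0,\infty)$ to $L^1$.
\item[(iii)] If $m$ is constant on $(\alpha,\beta)$, then $Q$ is continuous on $(\alpha,\beta)$ and
\[
\int_{Q(s)}^{Q(t)}\frac{\dd x}{T_i(x)}\le\kappa_i(t-s),\qquad\alpha<s<t<\beta .
\]
\end{itemize}
\end{lemma}

Part (iii) says that, where prices are flat, the slope of the demanded quantile function is at most the propensity to gamble. The lottery that an agent buys there has no gaps in its support.

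A \emph{quantile equilibrium} is a tuple $(m,Q_1,\dots,Q_n)$, with $m>0$ decreasing and integrable, such that each $Q_i$ solves \eqref{eq:Qproblem} with $c=\E[m(U)e_i]$, and
\[
X\lcx\sum_iQ_i(U).
\]
We call it \emph{attainable} if there is a random vector whose components have quantile functions $Q_1,\dots,Q_n$ and whose sum has the law of $X$. To state the reduction, we need a constant $K>1$ with the following property for all $y,z\in(0,\infty)^n$:
\begin{equation}\label{eq:K}
u_i'(y_i)\ge\frac{aK}{b}\,u_i'(z_i)\ \text{ for all }i\quad\text{and}\quad\sum_iy_i>x_0
\quad\Longrightarrow\quad\sum_iz_i\ge x_1 .
\end{equation}
Every large $K$ has this property. Indeed, some $y_i$ exceeds $x_0/n$, and then $u_i'(z_i)\le\frac{b}{aK}u_i'(x_0/n)\le u_i'(x_1)$ for large $K$.

\begin{theorem}\label{th:reduction}
The following hold.
\begin{itemize}
\item[(i)] If $K>1$ satisfies \eqref{eq:K}, then there is a quantile equilibrium with $m\in\cM_K$.
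\item[(ii)] If $(m,Q_1,\dots,Q_n)$ is an attainable quantile equilibrium, then there is a competitive equilibrium with $M=m(U)$ and $Q_{Y_i}=Q_i$ for all $i$.
\item[(iii)] If $X$ is continuously distributed, then every competitive equilibrium is of this form.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $m\in\cM_K$, let $Q_i^m$ solve \eqref{eq:Qproblem} with $c=\E[m(U)e_i]$, and put $Z^m=\sum_iQ_i^m-Q_X$. By Lemma \ref{le:demand}, $m\mapsto Z^m$ is continuous in $L^1$. The budget equalities give $\int mZ^m=0$. The correspondence that sends $m$ to the maximizers of $m'\mapsto\int m'Z^m$ over $\cM_K$ has nonempty convex values and a closed graph. It has a fixed point $m$ by the theorem of \cite{G52}.

Write $Q_i=Q_i^m$, $A(s)=\int_0^sZ^m$ and $A^*=\max_{[0,1]}A\ge0$. The elements of $\cM_K$ are the functions $m'(t)=1+(K-1)\nu((t,1])$, where $\nu$ is a probability measure on $[0,1]$, and
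\[
\int m'Z^m=A(1)+(K-1)\int_{[0,1]}A\,\dd\nu .
\]
Hence the measure representing $m$ is carried by $\{A=A^*\}$, and $A(1)+(K-1)A^*=0$. If $A^*=0$, then $A\le0$ and $A(1)=0$, and the claim follows from (F2).

Suppose that $A^*>0$. Then $A(1)<0$, so the smallest and largest points $s_0$ and $s_1$ of $\{A=A^*\}$ lie in $(0,1)$. We have $m=K$ on $(0,s_0)$ and $m=1$ on $(s_1,1)$. Since $A(s_0)>0$ and $A(1)<A(s_1)$, there are $s<s_0$ and $t>s_1$, at which Lemma \ref{le:demand}(i) holds for all agents, such that
\[
\sum_iQ_i(s)>Q_X(s)\ge x_0\qquad\text{and}\qquad\sum_iQ_i(t)<Q_X(t)\le x_1 .
\]
That lemma gives $u_i'(Q_i(s))\ge(aK/b)\,u_i'(Q_i(t))$ for all $i$, which contradicts \eqref{eq:K}.

(ii) Take a joint law witnessing attainability, and disintegrate it with respect to the sum of the coordinates. Using $V$ to sample from the conditional law given the value of $X$, we obtain an allocation $(Y_1,\dots,Y_n)$ with $Q_{Y_i}=Q_i$. Let $M=m(U)$. By (F1), $\E[MY_i]\ge\int mQ_i=\E[Me_i]$ for each $i$. Both sides add up to $\E[MX]$, so all these inequalities are equalities. Lemma \ref{le:quantile} shows that each $Y_i$ is optimal.

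(iii) Take a competitive equilibrium, and put $m(t)=Q_M(1-t)$ and $Q_i=Q_{Y_i}$. By (F3), $X\lcx\sum_iQ_i(U)$. By (F2), the Lipschitz function
\begin{equation}\label{eq:H}
H(t)=\int_0^t\Big(Q_X-\sum_iQ_i\Big),\qquad t\in[0,1],
\end{equation}
is nonnegative and vanishes at $0$ and $1$. Integration by parts yields
\begin{equation}\label{eq:parts}
\int mQ_X-\sum_i\int mQ_i=\int_{(0,1)}H\,\dd(-m)\ge0 .
\end{equation}
Together with (F1) and Lemma \ref{le:quantile}, this gives
\[
\E[MX]\ge\int mQ_X\ge\sum_i\int mQ_i=\E[MX].
\]
Thus $(M,X)$ is counter-monotonic. As $X$ is continuously distributed, $M=m(U)$ almost surely. By Lemma \ref{le:quantile}, $(m,Q_1,\dots,Q_n)$ is a quantile equilibrium, and the allocation shows that it is attainable.
\end{proof}

For a quantile equilibrium, we call the connected components of $\{H>0\}$ its \emph{betting intervals}, where $H$ is given by \eqref{eq:H}. They have three properties that we use repeatedly.
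\begin{itemize}
\item[(B1)] The price $m$ is constant on each betting interval. Indeed, the budget equalities make the left-hand side of \eqref{eq:parts} vanish.
\item[(B2)] On a betting interval $(\alpha,\beta)$, we have $Q_X(U')\lcx\sum_iQ_i(U')$ for $U'$ uniform on $(\alpha,\beta)$. This is (F2), since $H(\alpha)=H(\beta)=0$.
\item[(B3)] Outside the betting intervals, $\sum_iQ_i=Q_X$ almost everywhere, since $H'=0$ almost everywhere on $\{H=0\}$.
\end{itemize}
To prove attainability, it is therefore enough to find, for each betting interval, random variables with the laws of $Q_i(U')$ whose sum has the law of $Q_X(U')$. A mixture of these couplings, together with the comonotonic coupling on the remaining set, then has the required marginals and sum.

\section{Sums with given marginal distributions}\label{sec:4}

Describing the possible laws of a sum with given marginals is a basic problem of risk aggregation; see \cite{BJW14}. The convex order condition in (F3) is necessary, but in general it is not sufficient. For standard uniform marginals, \cite{MWW19} showed that it is sufficient with three or more summands, and with two summands when the target is unimodal. We need a result for unequal marginals, which may have atoms.

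Our tool is an estimate for the inf-convolution of non-convex functions. Let $J_1,\dots,J_n$ be compact intervals, possibly single points, and let $J=J_1+\dots+J_n$. For continuous functions $f_i:J_i\to\R$, their inf-convolution is
\[
f(z)=\min\Big\{\sum_if_i(x_i):x_i\in J_i,\ \sum_ix_i=z\Big\},\qquad z\in J .
\]
Let $\check f_i$ be the largest convex function below $f_i$ on $J_i$. The Shapley--Folkman lemma is commonly used to bound the non-convexity of $f$ in the supremum norm (\cite{S69}, \cite{AE76}). The same device, which places all coordinates but one at contact points, also gives a bound in $L^1$.

\begin{lemma}\label{le:SF}
There is a continuous convex function $\check f\le f$ on $J$ such that $\check f(\sum_ix_i)\le\sum_i\check f_i(x_i)$ for all $x_i\in J_i$, and
\begin{equation}\label{eq:SF}
\int_J(f-\check f)\,\dd z\le\sum_i\int_{J_i}(f_i-\check f_i)\,\dd x .
\end{equation}
\end{lemma}

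\begin{proof}
For $s\in\R$, let $c_i(s)=\min_{x\in J_i}(f_i(x)-sx)$, and let $l_i(s)$ and $r_i(s)$ be the smallest and largest minimizers. Then $\check f_i(x)\ge sx+c_i(s)$ on $J_i$, with equality on $I_i(s)=[l_i(s),r_i(s)]$. For $s<s'$ we have $r_i(s)\le l_i(s')$, so the intervals $I_i(s)$, $s\in\R$, have disjoint interiors. Define
\[
\check f(z)=\sup_{s\in\R}\Big\{sz+\sum_ic_i(s)\Big\},\qquad z\in J .
\]
This function satisfies $\check f(\sum_ix_i)\le\sum_i\check f_i(x_i)$, and hence $\check f\le f$. It is bounded, convex and lower semicontinuous on $J$, and so it is continuous.

Let $I(s)=\sum_iI_i(s)$. The concave function $c_i$ has left derivative $-l_i(s)$ and right derivative $-r_i(s)$. For $z$ in the interior of $J$, the supremum defining $\check f(z)$ is attained at some $s$, and the first-order condition says that $z\in I(s)$. Thus the intervals $I(s)$ cover the interior of $J$.

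If $I(s)=\{z\}$, then $f(z)\le\sum_if_i(l_i(s))=sz+\sum_ic_i(s)\le\check f(z)$, so $f(z)=\check f(z)$. Only countably many other values of $s$ remain. For such an $s$, the interval $I(s)$ is the union over $i\in[n]$ of the consecutive intervals
\[
\Big\{z=\sum_{j<i}r_j(s)+x+\sum_{j>i}l_j(s):x\in I_i(s)\Big\}.
\]
Using this decomposition of $z$ in the definition of $f$, we obtain
\[
f(z)-\check f(z)\le f_i(x)-sx-c_i(s)=f_i(x)-\check f_i(x).
\]
Therefore $\int_{I(s)}(f-\check f)\le\sum_i\int_{I_i(s)}(f_i-\check f_i)$. Summing over $s$ proves \eqref{eq:SF}.
\end{proof}

\begin{theorem}\label{th:sum}
Let $\delta>0$. For $i\in[n]$, let $\mu_i$ be a probability measure on a compact interval $J_i$, with quantile function $Q_i$, such that $\mu_i\ge\delta\,\Leb$ on $J_i$. Let $\nu$ be a probability measure on $\R$ with $\nu\le\delta\,\Leb$. Then $\nu$ is the law of $Y_1+\dots+Y_n$ for some random variables $Y_i\sim\mu_i$ if and only if $\nu$ is dominated in convex order by the law of $\sum_iQ_i(U)$.
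\end{theorem}

\begin{proof}
Necessity is (F3). Assume the convex order relation, which implies that $\nu$ is carried by $J$. The laws of $\sum_iY_i$ with $Y_i\sim\mu_i$ form a convex, weakly compact set. If $\nu$ is not in this set, then some continuous $g:J\to\R$ satisfies
\[
\int g\,\dd\nu>\sup\Big\{\E\Big[g\Big(\sum_iY_i\Big)\Big]:Y_i\sim\mu_i\Big\}.
\]
By Kantorovich duality for several marginals (\cite{K84}), the supremum equals the infimum of $\sum_i\int f_i\,\dd\mu_i$ over continuous $f_i:J_i\to\R$ with $g(\sum_ix_i)\le\sum_if_i(x_i)$. Choose such functions with $\sum_i\int f_i\,\dd\mu_i<\int g\,\dd\nu$. Their inf-convolution $f$ satisfies $g\le f$. By Lemma \ref{le:SF} and the assumptions,
\begin{align*}
\int g\,\dd\nu&\le\int\check f\,\dd\nu+\delta\int_J(f-\check f)\,\dd z\\
&\le\E\Big[\check f\Big(\sum_iQ_i(U)\Big)\Big]+\delta\sum_i\int_{J_i}(f_i-\check f_i)\,\dd x\\
&\le\sum_i\int\check f_i\,\dd\mu_i+\sum_i\int(f_i-\check f_i)\,\dd\mu_i=\sum_i\int f_i\,\dd\mu_i .
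\end{align*}
This is a contradiction.
\end{proof}

Theorem \ref{th:sum} also produces constant sums. For distributions with a density, the next statement is due to \cite{PWW13}. We include the short argument because we need to allow atoms.

\begin{corollary}\label{co:mix}
Let $\mu$ be a probability measure on a compact interval, with $\mu\ge\delta\,\Leb$ on that interval for some $\delta>0$. For all sufficiently large $N$, there are $N$ random variables with law $\mu$ whose sum is constant.
\end{corollary}

\begin{proof}
We may assume that $\mu$ is not a point mass and has mean zero. Let $Y\sim\mu$, and let $Y'$ be the conditional expectation of $Y$ given the event $\{Y>0\}$ or its complement. Then $Y'$ takes one negative and one positive value. Let $Z$ be uniform on $[-1/(2\delta),1/(2\delta)]$. For all $k$ beyond some $k_0$, the variable $Z$ lies between the two values of $kY'$, so $Z\lcx kY'\lcx kY$. By Theorem \ref{th:sum}, the law of $Z$, which is also that of $-Z$, is the law of a sum of $k$ variables with law $\mu$. For $N\ge2k_0$, split the $N$ variables into two groups of size at least $k_0$, and couple the groups so that their sums are $Z$ and $-Z$.
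\end{proof}

\section{Existence of equilibria}\label{sec:5}

\subsection{A condition on the aggregate endowment}

We first translate Theorem \ref{th:sum} into a test for attainability.

\begin{proposition}\label{pr:attain}
Let $L>0$, and suppose that $X$ has a density bounded by $1/L$. A quantile equilibrium is attainable if each $Q_i$ is $L$-Lipschitz on each betting interval.
\end{proposition}

\begin{proof}
Let $U'$ be uniform on a betting interval $(\alpha,\beta)$, and put $\delta=1/(L(\beta-\alpha))$. The law of $Q_X(U')$ is at most $\delta\,\Leb$. The law of $Q_i(U')$ is carried by $J_i=[Q_i(\alpha+),Q_i(\beta-)]$. It is at least $\delta\,\Leb$ on $J_i$, because an $L$-Lipschitz map increases Lebesgue measure by a factor of at most $L$. By (B2), Theorem \ref{th:sum} gives the required coupling on $(\alpha,\beta)$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{th:main}
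Let $L>0$ satisfy $\kappa_iT_i(x)\le L$ for all $i\in[n]$ and $x\in(0,x_1]$. If $X$ has a density bounded by $1/L$, then a competitive equilibrium exists.
\end{theorem}

\begin{proof}
Take a quantile equilibrium from Theorem \ref{th:reduction}(i), and let $(\alpha,\beta)$ be a betting interval. By (B1) and Lemma \ref{le:demand}(iii), $Q_i$ is continuous on $(\alpha,\beta)$, and it is $L$-Lipschitz on the part where $Q_i\le x_1$. We check that this part is the whole interval.

The density bound gives $Q_X(t)-Q_X(s)\ge L(t-s)$ for $s<t$. In particular, $Q_X<x_1$ on $(0,1)$. Since $H(\alpha)=0$ and $H\ge0$, we have
\[
Q_i(\alpha+)\le\sum_jQ_j(\alpha+)\le Q_X(\alpha+)<x_1 .
\]
If $Q_i$ reached $x_1$ for the first time at some $t\in(\alpha,\beta)$, then
\[
x_1=Q_i(t)\le Q_i(\alpha+)+L(t-\alpha)\le Q_X(t)<x_1,
\]
which is impossible. Hence $Q_i$ is $L$-Lipschitz on $(\alpha,\beta)$. Proposition \ref{pr:attain} and Theorem \ref{th:reduction}(ii) complete the proof.
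\end{proof}

The condition of Theorem \ref{th:main} does not involve the division of $X$ into individual endowments. By the argument of \cite{MR08}, it therefore also restores the second welfare theorem.

\begin{corollary}
Under the conditions of Theorem \ref{th:main}, every Pareto-optimal allocation $(Y_1,\dots,Y_n)$ with $\E[Y_i]>0$ for all $i$ is an equilibrium allocation for the endowments $e_i=Y_i$.
\end{corollary}

\begin{proof}
Take an equilibrium $(M,Y_1',\dots,Y_n')$ for these endowments. Then $R_i(Y_i')\ge R_i(Y_i)$ for all $i$, and Pareto optimality forces equality. Thus each $Y_i$ is also optimal at the price $M$.
\end{proof}

\subsection{Sharpness of the conditions}

The following agent is useful for testing Theorem \ref{th:main}.

\begin{example}[A gambler]\label{ex:gambler}
Fix $L>0$. We call an agent a \emph{gambler} if her endowment is at least $2L$ and
\[
T(x)=\min\{x,L\},\qquad w(p)=\frac{1-\mathrm e^{-p}}{1-\mathrm e^{-1}} .
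\]
Assumption \ref{as:pref} holds, with $u(0)=-\infty$, $\kappa=1$ and $\sup\kappa T=L$. We claim that, in any competitive equilibrium, her quantile function $Q$ satisfies
\begin{equation}\label{eq:range}
Q(1-)-Q(0+)\ge L .
\end{equation}
By Lemma \ref{le:quantile}, $Q$ solves \eqref{eq:Qproblem}. Here $\phi(t)$ is proportional to $\mathrm e^t$. Since $\phi$ increases and $m$ decreases, the increasing rearrangement of any bounded nonnegative function raises its utility and lowers its cost. Thus $Q$ is also optimal without the monotonicity constraint. It is positive because $u(0)=-\infty$, and the first-order condition reads $u'(Q(t))\,\mathrm e^t=\lambda m(t)$ almost everywhere, for some $\lambda>0$. It follows that
\[
\int_{Q(0+)}^{Q(1-)}\frac{\dd x}{T(x)}\ge1 .
\]
The budget equality gives $Q(1-)\ge2L$. If \eqref{eq:range} failed, we would have $T=L$ on the whole range of $Q$, and the integral would be less than $1$.
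\end{example}

\begin{proposition}\label{pr:sharp}
Let $n\ge2$ and $L>0$.
\begin{itemize}
\item[(i)] Suppose that agent $1$ is a gambler and the others maximize expected logarithmic utility. If $x_1-x_0<L$, then there is no competitive equilibrium.
\item[(ii)] Suppose that all agents are gamblers, and that $X$ is uniform on an interval of length $\ell\in[L,nL)$. Then a competitive equilibrium exists, but no equilibrium allocation is comonotonic.
\end{itemize}
\end{proposition}

\begin{proof}
(i) In an equilibrium, each agent $j\ge2$ consumes a positive multiple of $1/M$. By Lemma \ref{le:quantile} and (F1), $Y_1$ is counter-monotonic with $M$. Hence $Y_1$ and $X-Y_1$ are comonotonic, and \eqref{eq:range} gives $x_1-x_0\ge L$.

(ii) Existence follows from Theorem \ref{th:main}. In a comonotonic allocation, the lengths of the individual ranges add up to $\ell$. By \eqref{eq:range}, this would require $\ell\ge nL$.
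\end{proof}

Part (i) applies to a uniform $X$ with density $(1+\varepsilon)/L$, for any $\varepsilon>0$. So the bound $1/L$ in Theorem \ref{th:main} is optimal for every $n\ge2$. Part (ii) shows that comonotonic equilibria can require $n$ times as much aggregate risk as Theorem \ref{th:main} does.

Assumption \ref{as:pref} excludes weighting functions with infinite slope at zero, such as the inverse S-shaped specifications of \cite{TK92} and \cite{P98}. With bounded endowments, this exclusion is unavoidable.

\begin{proposition}\label{pr:slope}
Suppose that $w_1$ is a continuous, strictly increasing weighting function with $w_1(p)/p\to\infty$ as $p\downarrow0$, and keep all other assumptions. Then there is no competitive equilibrium.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{le:quantile} does not use smoothness of $w_1$. In an equilibrium, $Q=Q_{Y_1}$ therefore solves \eqref{eq:Qproblem}, and $Q\le x_1$. Choose $\eta>0$ with $d=\int m(Q-\eta)_+>0$. For small $p>0$, let $\varepsilon=p\,\E[M]/d<1$ and
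\[
\widetilde Q=Q-\varepsilon(Q-\eta)_++\mathbf 1_{(1-p,1)}\in\cQ .
\]
Since $m$ is decreasing, $\int_{1-p}^1m\le p\,\E[M]$, so $\widetilde Q$ is feasible. By concavity of $u_1$,
\[
R_1(\widetilde Q)-R_1(Q)\ge u_1'(x_1+1)\,w_1(p)-\varepsilon x_1u_1'(\eta).
\]
The right-hand side is positive for small $p$, which contradicts optimality.
\end{proof}

\section{Applications to large economies}\label{sec:6}

Theorem \ref{th:main} uses the risk tolerance at all consumption levels up to $x_1$. For power utility, this bound grows with the size of the economy. We now show that only the scale of individual endowments matters. Fix positive constants $a$, $b$, $\kappa$, $r_-$, $r_+$, $e_-$, $e_+$, and call agent $i$ \emph{regular} if
\[
a\le w_i'\le b,\qquad\kappa_i\le\kappa,\qquad r_-\le\frac{x}{T_i(x)}\le r_+\ \text{ for all }x>0,\qquad e_-\le e_i\le e_+ .
\]
Regular agents may all differ from each other. Define
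\[
K=\frac{2b}{a}\Big(\frac{e_+}{e_-}\Big)^{r_+},\qquad
B=e_+\Big(\frac{bK}{a}\Big)^{1/r_-},\qquad
L^*=\frac{\kappa B}{r_-}.
\]
None of these constants depends on $n$.

\begin{theorem}\label{th:large}
An economy with any number of regular agents has a competitive equilibrium if $X$ has a density bounded by $1/L^*$.
\end{theorem}

\begin{proof}
The bounds on relative risk aversion give
\begin{equation}\label{eq:rra}
(z/y)^{r_-}\le u_i'(y)/u_i'(z)\le(z/y)^{r_+},\qquad0<y\le z .
\end{equation}
If $y$ and $z$ satisfy the premise of \eqref{eq:K}, then $z_i\ge(e_+/e_-)y_i$ for all $i$. Hence $\sum_iz_i>(e_+/e_-)x_0\ge ne_+\ge x_1$. So $K$ satisfies \eqref{eq:K}, and there is a quantile equilibrium with $m\in\cM_K$.

The budget constraint implies $Q_i(0+)\le e_+$. By Lemma \ref{le:demand}(i), $u_i'(Q_i(s))/u_i'(Q_i(t))\le bK/a$ for almost all $s<t$. The first inequality in \eqref{eq:rra} now gives $Q_i\le B$, so $T_i\le B/r_-$ on the range of $Q_i$. By (B1) and Lemma \ref{le:demand}(iii), $Q_i$ is $L^*$-Lipschitz on each betting interval. We conclude by Proposition \ref{pr:attain} and Theorem \ref{th:reduction}(ii).
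\end{proof}

The condition concerns the total endowment, not the endowment per capita. It is thus met in large economies even when risk per capita vanishes.

\begin{corollary}\label{co:indep}
Let $D>0$. An economy with $n\ge2$ regular agents has a competitive equilibrium in each of the following cases.
\begin{itemize}
\item[(i)] The endowments are independent, their densities are bounded by $D$, and $n\ge2(DL^*)^2$. In this case, Assumption \ref{as:rand} holds automatically.
\item[(ii)] $X=nZ+Z'$, where $Z$ and $Z'$ are independent, $Z$ has a density bounded by $D$, and $n\ge DL^*$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) A sum of $n$ independent variables with densities bounded by $D$ has a density bounded by $D\sqrt{2/n}$; see \cite{BC14}. Moreover, $(e_1,X)$ has a joint density. The conditional distribution function of $e_1$ given $X$, evaluated at $e_1$, is therefore uniform and independent of $X$.

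(ii) The density of $X$ is bounded by $D/n$.

In both cases Theorem \ref{th:large} applies.
\end{proof}

It remains to consider finitely many fundamental states, including the case of no aggregate uncertainty. Proposition \ref{pr:sharp}(i) shows that a large number of agents is not enough here, since a lone gambler finds no counterparty. Replication removes this obstacle. The \emph{$N$-replica} of an economy contains $N$ copies of each agent, with the same preferences and endowment.

\begin{theorem}\label{th:replica}
If $X$ takes finitely many values, then the $N$-replica has a competitive equilibrium for all sufficiently large $N$.
\end{theorem}

\begin{proof}
Take a quantile equilibrium $(m,Q_1,\dots,Q_n)$ of the original economy from Theorem \ref{th:reduction}(i). Repeating each $Q_i$ a total of $N$ times gives a quantile equilibrium of the $N$-replica with the same betting intervals. We show that it is attainable for large $N$.

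On each step of $Q_X$, the function $H$ is concave and nonnegative. It is thus either identically zero or positive in the interior of the step. Hence there are finitely many betting intervals, and their endpoints are endpoints of steps.

Fix a betting interval $(\alpha,\beta)$, and let $U'$ be uniform on it. Put $Z=Q_X(U')$ and $S=\sum_iQ_i(U')$, which have a common mean $\bar z$. For $\eta\in(0,1)$, let $Z_\eta=(Z-\eta\bar z)/(1-\eta)$. The integrated quantile function of $Z_\eta$ is piecewise linear, with nodes that do not depend on $\eta$, and that of $S$ is convex. They agree at $0$ and $1$. At the finitely many interior nodes, the former exceeds the latter for small $\eta$, because $H>0$ on $(\alpha,\beta)$. For such an $\eta$, (F2) gives $Z_\eta\lcx S$.

By the theorem of \cite{S65}, convex order can be realized by a martingale coupling. Thus $Z$ can be coupled with a variable $U''$, uniform on $(\alpha,\beta)$, so that $\E[\sum_iQ_i(U'')\mid Z]=Z_\eta$. Independently, with probability $\eta$, replace $U''$ by a fresh uniform variable on $(\alpha,\beta)$, and call the result $W$. Then $W$ is uniform on $(\alpha,\beta)$, its conditional law given $Z$ is at least $\eta$ times the uniform law, and
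\begin{equation}\label{eq:mart}
\E\Big[\sum_iQ_i(W)\Bigm|Z\Big]=(1-\eta)Z_\eta+\eta\bar z=Z .
\end{equation}
By (B1) and Lemma \ref{le:demand}, $Q_i$ is Lipschitz on $(\alpha,\beta)$. So the law $\mu_{i,z}$ of $Q_i(W)$ given $Z=z$ is carried by $[Q_i(\alpha+),Q_i(\beta-)]$, and it dominates a positive multiple of Lebesgue measure there.

There are finitely many laws $\mu_{i,z}$ over all betting intervals. For all large $N$, Corollary \ref{co:mix} applies to each of them. Given $Z=z$, we may then give the $N$ copies of agent $i$ consumptions with law $\mu_{i,z}$ that add up to $N$ times its mean. By \eqref{eq:mart}, total consumption is $NZ$, and each copy of agent $i$ has the unconditional law of $Q_i(U')$. This proves attainability, and Theorem \ref{th:reduction}(ii) finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:7}

Probability weighting destroys the convexity of preferences, but in many finite economies it does not destroy equilibrium. Prices and individual distributions can always be found from a convex problem (Theorem \ref{th:reduction}), and what remains is to fit the demanded lotteries together. Concave utility and smooth weighting make these lotteries spread over whole intervals, and this is what permits an exact fit (Theorem \ref{th:sum}). The aggregate risk needed for existence is therefore governed by the largest individual propensity to gamble (Theorem \ref{th:main}), with an optimal constant (Proposition \ref{pr:sharp}). Exact equilibria in large finite economies follow (Theorems \ref{th:large} and \ref{th:replica}).

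Two cases lie outside our results. Non-concave utility functions can create gaps in the supports of the demanded distributions, so that Theorem \ref{th:sum} no longer applies. Weighting functions with infinite slope at zero require an unbounded aggregate endowment, by Proposition \ref{pr:slope}, and we have not treated non-comonotonic equilibria in that setting.

\appendix

\section{Proof of Lemma \ref{le:demand}}\label{app:A}

We drop the index $i$ and write $G=(u')^{-1}$, a decreasing bijection of $(0,\infty)$. For $\lambda>0$, consider the Lagrangian
\[
\Lambda(Q)=\int\big(u(Q)\phi-\lambda mQ\big),\qquad Q\in\cQ .
\]

\begin{proof}[Existence, uniqueness, and parts (i) and (ii)]
At a point $t$, the integrand is strictly increasing in $Q(t)$ below $G(\lambda m(t)/a)$, and strictly decreasing above $G(\lambda m(t)/b)$. Both bounds are increasing in $t$. Truncating $Q$ at these bounds therefore keeps it in $\cQ$, and it strictly raises $\Lambda$ unless
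\begin{equation}\label{eq:band}
G(\lambda m/a)\le Q\le G(\lambda m/b)\quad\text{almost everywhere.}
\end{equation}
For $m\in\cM_K$ and $\lambda$ in a compact subset of $(0,\infty)$, we may thus restrict attention to increasing functions with values in one compact subinterval of $(0,\infty)$. These functions form a compact subset of $L^1$, on which $\Lambda$ is strictly concave in $Q$ and jointly continuous in $(Q,m,\lambda)$. Hence $\Lambda$ has a unique maximizer $Q^{m,\lambda}$. It satisfies \eqref{eq:band} and depends continuously on $(m,\lambda)$.

By \eqref{eq:band},
\begin{equation}\label{eq:cost}
G(\lambda K/a)\le\int mQ^{m,\lambda}\le K\,G(\lambda/b).
\end{equation}
By the intermediate value theorem, the cost equals $c$ for some $\lambda$. For this $\lambda$ and any $Q'$ feasible in \eqref{eq:Qproblem},
\[
R(Q')\le\Lambda(Q')+\lambda c\le\Lambda(Q^{m,\lambda})+\lambda c=R(Q^{m,\lambda}),
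\]
with equality throughout only if $Q'=Q^{m,\lambda}$. So $Q=Q^{m,\lambda}$ is the unique solution of \eqref{eq:Qproblem}, and \eqref{eq:band} is part (i).

Let $(m_k,c_k)\to(m,c)$. By \eqref{eq:cost}, the corresponding multipliers stay in a compact subset of $(0,\infty)$. Along any subsequence on which they converge, say to $\lambda$, the solutions converge to $Q^{m,\lambda}$. This limit has cost $c$, so it is the solution for $(m,c)$. Part (ii) follows.
\end{proof}

\begin{proof}[Part (iii)]
Let $m=m_0$ on $(\alpha,\beta)$, and let $s<t$ be continuity points of $Q$ in this interval. We claim that
\begin{equation}\label{eq:growth}
u'(Q(s))\,\mathrm e^{\kappa s}\le u'(Q(t))\,\mathrm e^{\kappa t}.
\end{equation}
Suppose not, and choose $\gamma$ strictly between the two sides. The function $C(v)=G(\gamma\mathrm e^{-\kappa v})$ is continuous and increasing, with $Q(s)<C(s)$ and $Q(t)>C(t)$. Let
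\[
r=\sup\{v\in[s,t]:Q(v)\le C(v)\}.
\]
Then $s<r<t$, $Q>C$ on $(r,t]$, and $Q(r-)\le C(r)\le Q(r+)$. Along the curve $C$, the derivative of the integrand of $\Lambda$ with respect to consumption is
\[
g(v)=\gamma\mathrm e^{-\kappa v}\phi(v)-\lambda m_0 .
\]
This function is decreasing, because $(\log\phi)'\le\kappa$.

If $g(r)\ge0$, then for $v\in(s,r)$ the integrand is strictly increasing in consumption below $C(v)$. Replacing $Q$ by $\max\{Q,C\}$ on $(s,r)$ keeps it in $\cQ$ and strictly raises $\Lambda$, since $Q<C$ near $s$. If $g(r)<0$, then for $v\in(r,t)$ the integrand is strictly decreasing in consumption above $C(v)$. Replacing $Q$ by $C$ on $(r,t)$ keeps it in $\cQ$ and again strictly raises $\Lambda$. Both cases contradict optimality, so \eqref{eq:growth} holds.

Since $(-\log u')'=1/T$, inequality \eqref{eq:growth} is the bound in part (iii) at continuity points. These points are dense and $Q$ is increasing, so $Q$ has no jumps on $(\alpha,\beta)$, and the bound holds for all $\alpha<s<t<\beta$.
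\end{proof}

\end{document}
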